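\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\def\S{\mathbf{S}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{The classification of $(1,1)$-knots via the mapping class group of the twice punctured torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when two mapping classes of the twice punctured torus represent the same $(1,1)$-knot in $\S^3$. Every knot in $\S^3$ has at most two $(1,1)$-decompositions up to homeomorphism. Unless it is a two-bridge knot, the second one is obtained from the first by reversing a subword, and we determine when it is different. In any lens space $L(p,q)$ with $p\ge1$, we prove that all the $(1,1)$-decompositions of a knot are related by two moves, provided that the knot lies outside two explicit families generalizing torus knots and two-bridge knots.

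\medskip\noindent{\it Mathematics Subject Classification 2020:} Primary 57K10; Secondary 57K20, 57K30.
\end{abstract}

\section{Introduction and preliminaries}

Cattabriga and Mulazzani \cite{CM} associate a $(1,1)$-knot $K_\psi$ to each element $\psi$ of the pure mapping class group $PMCG_2(T)$ of the twice punctured torus. Their main theorem says that all the $(1,1)$-knots in a given lens space arise from one coset of a free subgroup of rank two. This representation is not unique, and neither are other parameterizations, such as those of \cite{CK} and \cite{F}. The problem of deciding which parameters give the same knot is pointed out in \cite{F} and \cite{Y}. Its difficulty is that a knot may have several $(1,1)$-decompositions.

A {\it splitting torus} of a knot $K\subset M$ is a torus $P$ dividing $M$ into two solid tori, each meeting $K$ in a boundary parallel arc. The resulting decomposition is a {\it $(1,1)$-decomposition}. Knots, or knots together with splitting tori, are {\it equivalent} if they correspond under an orientation-preserving homeomorphism of the ambient spaces. The homeomorphism may exchange the two solid tori.

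The splitting tori are known for the trivial knot \cite{H1}, torus knots \cite{Mo} and two-bridge knots \cite{KS}; for satellite knots see \cite{MS,H2}. The closest general result is due to Hayashi \cite{H3}. He showed that if any other knot has two non-isotopic splitting tori, then either it is obtained by twisting a two-bridge link along one component, or the tori can be placed in a certain special position. By a theorem of Tomova \cite{T}, a splitting torus of Hempel distance at least five is unique. Cho and McCullough \cite{CMc2} proposed a list of the possibilities for the tunnels of a knot, in which no knot has more than two $(1,1)$-decompositions. Ye \cite{Y} classified the subfamily of constrained knots.

In this paper we determine the fibres of the map $\psi\mapsto K_\psi$ over all knots in $\S^3$. In Section 2 we describe two moves, the flip and the exchange, and show that a flip reverses a subword of $\psi$. In Section 3 we study the simplest surfaces in a solid torus with a trivial arc. In Section 4 we prove that the two moves relate all the decompositions of a non-elementary knot in any lens space (Theorem \ref{moves}). In Section 5 we obtain the classification in $\S^3$ (Theorem \ref{main}). It gives the bound of two decompositions suggested by \cite{CMc2}, and shows that Hempel distance three is enough for uniqueness up to equivalence.

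We use the sweep-outs of \cite{RS,KS}, and boundary compressions as in \cite{H3,GH}. The main new point is to choose a level which divides the Euler characteristic of one torus in half. Knots in $\S^1\times\S^2$ are not treated, and for $p>1$ we do not determine the decompositions of the elementary knots defined in Section 2.

Throughout, $M=L(p,q)$ with $p\ge1$, and $\S^3=L(1,0)$. Isotopies preserve $K$, the symbol $N(\cdot)$ denotes a regular neighbourhood, and we omit closures. The points where a surface meets $K$ are its {\it punctures}. A closed orientable surface in $M$, even a singular one, has an even number of punctures; we refer to this fact as {\it parity}. We write $M=A\cup_PB=X\cup_QY$ for two decompositions of the same knot.

\section{Two moves and $\mathbf{PMCG_2(T)}$}

A {\it c-disc} is a disc with at most one puncture. A curve of $P$ is {\it inessential} if it bounds a c-disc in $P$. It is then {\it null} or {\it peripheral}, according as the disc has no puncture or one. A separating essential curve $\delta$ divides $P$ into a twice punctured disc $\Delta$ and a holed torus $P_0$. Disjoint essential curves fall into at most two isotopy classes.

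Put $\kappa=K\cap A$. Since $\kappa$ is trivial, a sphere in $A$ with at most two punctures bounds a ball which misses $\kappa$ or meets it in an unknotted arc. So a c-disc in $A$ with inessential boundary is boundary parallel. Let $D_A$ be a meridian disc of $A$ missing $\kappa$, let $m_A=\partial D_A$, and let $\D_A$ be the set of essential curves bounding c-discs in $A$. We use the same notation for $B$, $X$ and $Y$.

\begin{lemma}\label{discs}
(i) An essential curve belongs to $\D_A$ if and only if it can be isotoped off $m_A$.

(ii) Suppose that an essential curve of $P$ bounds a c-disc transverse to $P$, whose interior meets $P$ only in inessential curves. Then it bounds a c-disc in $A$ or $B$ with the same number of punctures.
\end{lemma}

\begin{proof}
(i) Cutting $A$ along $D_A$ gives a ball with a trivial arc, and every curve on its boundary bounds a c-disc. Conversely, let $D$ be a c-disc whose boundary meets $m_A$ minimally and nontrivially. Remove the closed curves of $D\cap D_A$. An outermost unpunctured subdisc of $D$ gives an arc of $\partial D$ in the annulus $P-m_A$ which has both ends on one side and does not separate the punctures. By minimality it encloses both. Counting endpoints, there is also an arc with both ends on the other side. This arc encloses no puncture, a contradiction.

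(ii) Surger the disc along the c-discs of $P$ bounded by the curves of intersection, innermost first. By parity, the number of punctures does not change.
\end{proof}

A {\it shadow} of $A$ is an arc of $P-m_A$ joining the punctures. The arc $\kappa$ is parallel to each shadow. By the lemma, $\D_A$ consists of $m_A$, the boundaries of neighbourhoods of shadows, and the other non-separating curves missing $m_A$. The last ones are called {\it cut curves}, and bound once punctured meridian discs, called {\it cut discs}. In particular $m_A$ is unique. Cutting $A$ along a cut disc gives a trivial two-string tangle, whose strings are separated by $D_A$.

We call $P$ {\it elementary} if one of the following holds:
\begin{itemize}
\item[(T)] a shadow of $A$ and a shadow of $B$ have disjoint interiors;
\item[(R)] possibly after exchanging $A$ and $B$, a shadow of $A$ meets a non-separating curve of $\D_B$ at most once.
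\end{itemize}
A knot is {\it elementary} if it has an elementary splitting torus.

\begin{lemma}\label{elem}
If $P$ is not elementary, no curve of $\D_A$ can be isotoped off a curve of $\D_B$. An elementary knot in $\S^3$ is trivial, a torus knot or a two-bridge knot.
\end{lemma}

\begin{proof}
Two disjoint such curves cannot both be non-separating, since $p\neq0$. So one of them surrounds a shadow, say of $A$. This shadow misses the other curve if that is non-separating, and misses $m_B$ otherwise. Hence (R) holds.

In case (T) the knot can be isotoped into $P$. In case (R), let $D\subset B$ be a c-disc bounded by the given curve. If $M=\S^3$, then $A\cup N(D)$ is a ball, in which $\kappa$ is parallel either to its shadow or to a cocore of $N(D)$. So this ball and $B-N(D)$ are trivial tangles with at most two strings.
\end{proof}

Now we define the moves. A {\it satellite curve} is a non-separating curve $\ell\subset P$ missing a shadow of $A$ and a shadow of $B$; this is the satellite diagram of \cite{H2}. Take two adjacent annuli $U_A,U_B\subset P$ parallel to $\ell$ and missing both shadows. Then $A$ is the union of a collar of $P-U_A$ containing $\kappa$ and a solid torus $V_A$ with $V_A\cap P=U_A$. Define $V_B$ in the same way. The boundary of $(A-V_A)\cup V_B$ is again a splitting torus, the {\it flip} of $P$ along $\ell$. Cases of this construction occur in \cite{MS} and \cite{GH}. If $\ell$ is a longitude of $A$, then $V_A$ is just a collar of $U_A$. So the flip along a longitude of both $A$ and $B$ is isotopic to $P$.

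Next, let $D\subset A$ be a cut disc whose boundary is primitive in the genus two handlebody $B-N(K)$. Then $(B-N(K))\cup N(D)$ is a solid torus with a trivial arc. So is its complement, which is the trivial tangle $A-N(D)$ with a tube around $K\cap B$ attached. Their common boundary is obtained from $P$ by an {\it exchange}. The inverse of either move is a move of the same kind.

We recall the notation of \cite{CM}. Let $T=\mathbb{R}^2/\Z^2$, punctured at $(\frac14,\frac12)$ and $(\frac34,\frac12)$, and let $\alpha,\beta,\gamma$ be the curves $y=0$, $x=0$, $x=\frac12$. The twists $t_\alpha,t_\beta,t_\gamma$ generate $PMCG_2(T)$, and $\Omega:PMCG_2(T)\to SL(2,\Z)$ is the action on homology. The rotation $\rho=-I$ exchanges the punctures and fixes every curve up to isotopy. The knot $K_\psi$ has the decomposition with $(m_A,m_B)=(\beta,\psi\beta)$.

Let $e_0$ be the horizontal arc joining the punctures across $\gamma$, and set
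$$\sigma=(t_\alpha t_\beta)^3,\quad \T=\langle t_\alpha,t_\beta\rangle,\quad E=\langle t_\beta,t_\gamma,\sigma\rangle,\quad C=\langle t_\beta,\sigma\rangle .$$
Cutting $T$ along $e_0$ or $\beta$ shows that $\T$ is the stabilizer of $e_0$, that $E$ is the stabilizer of $\beta$, and that $C=E\cap\T$. The element $\sigma$ is central in $\T$, and $\sigma\rho$ is a half twist around $e_0$.

Denote by $\psi^*$ the element obtained by writing backwards a word for $\psi$ in $t_\alpha,t_\beta,t_\gamma$. It is well defined, since $\psi^*=r\psi^{-1}r$ for the reflection $r(x,y)=(x,-y)$. Note that $\sigma^*=\sigma$. Part (i) below is the analogue of the double coset description in \cite{CMc1}.

\begin{proposition}\label{words}
(i) The decompositions given by $\psi$ and $\psi'$ are equivalent if and only if $\psi'\in E\psi E\cup E\psi^*E$.

(ii) The satellite curves of the decomposition given by $\psi$ correspond to the expressions $\psi\in E\,\xi w\xi'E$, with $\xi,\xi'\in\T$ and $w\in E$. The flip is represented by $\xi w^*\xi'$.
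\end{proposition}

\begin{proof}
(i) The pair $(A,\kappa)$ is determined by $m_A$. So decompositions with ordered sides correspond to double cosets of $E$. Exchanging the sides reverses the orientation of $P$, and $r\psi^{-1}$ carries $(\psi\beta,\beta)$ to $(\beta,\psi^*\beta)$.

(ii) Identify $P$ with $T$ so that $\ell=\beta$ and the shadow of $A$ is $e_0$. The group $E$ is transitive on the arcs joining the punctures and missing $\beta$, and $\T$ is transitive on the non-separating curves missing $e_0$. So the shadow of $B$ is $we_0$, and $(m_A,m_B)=(\xi^{-1}\beta,\,w\xi'\beta)$. Conversely, $\beta$ is a satellite curve for any such pair. Moving a power of $t_\beta$ from $w$ to $\xi'$, we may assume $\Omega(w)=\Omega(w^*)=\pm I$.

The knot lies in the solid torus $S\times[-1,1]$, where $S$ is the annulus $P-N(\ell)$. Rotate each meridian disc of this solid torus by $\pi$, and extend the rotation over a collar. For the appropriate direction of rotation, this carries the flip to $P$. It exchanges the two ends of $S\times[-1,1]$ and acts on $S$ as $r\rho$. Hence the new shadows are $rwe_0$ and $e_0$, while the slopes of the meridians are unchanged. Applying $w^*=rw^{-1}r$ turns the shadows into $e_0$ and $w^*e_0$. A non-separating curve missing a given shadow is determined by its slope, so the meridians become $\xi^{-1}\beta$ and $w^*\xi'\beta$.
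\end{proof}

Explicitly, the following two words represent the same knot for all $\xi,\xi'\in\T$:
$$\xi\; t_\gamma^{a_1}\sigma^{b_1}t_\gamma^{a_2}\cdots\sigma^{b_{n-1}}t_\gamma^{a_n}\;\xi',\qquad
\xi\; t_\gamma^{a_n}\sigma^{b_{n-1}}\cdots t_\gamma^{a_2}\sigma^{b_1}t_\gamma^{a_1}\;\xi'.$$

\section{Surfaces in a solid torus with a trivial arc}

In this section $F$ is a connected orientable surface, properly embedded in $A$ and transverse to $\kappa$.

We start with a general construction. Suppose that $F-\kappa$ is an annulus, a pair of pants or a holed torus, and that $\partial F$ is non-empty and consists of essential curves not in $\D_A$. (For an unpunctured annulus it is enough that both curves be essential and one be outside $\D_A$.) Then $F-\kappa$ is incompressible, since a compression would produce a disc bounded by such a curve.

Choose $D_A$, among all meridian discs missing $\kappa$, to meet $F$ minimally. The intersection is non-empty by Lemma \ref{discs}, and consists of arcs essential in $F-\kappa$. An outermost arc cuts off a boundary compressing disc $Z\subset D_A$. Let $S$ be the component of $P-\partial F$ containing the arc $a=Z\cap P$. By incompressibility, $a$ is essential in the punctured surface $S$. We denote by $F'$ the result of compressing $F$ along $Z$, and put $S'=S-N(a)$. The region of $A-F$ containing $Z$ is recovered from the region cut off by $F'$ over $S'$ by adding $N(Z)$.

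An annulus $G\subset A-\kappa$ is {\it singular} if, together with an unpunctured annulus $U\subset P$, it bounds a solid torus $V\subset A-\kappa$ around which the core of $U$ winds at least twice. We also call $V$ singular, and we call $U$ its {\it base}.

\begin{lemma}\label{annuli}
Let $F\subset A-\kappa$ be an annulus.

(i) If one curve of $\partial F$ is essential and not in $\D_A$, then the two curves cobound an unpunctured annulus $U\subset P$, and $F$ is parallel to $U$ or singular.

(ii) If the curves of $\partial F$ cobound an unpunctured annulus $U\subset P$, and are peripheral curves or cut curves, then $F$ is parallel to $U$.

(iii) If $F$ is singular, the curves of $\partial F$ are not null-homotopic in $A$. Moreover $A-V$ is a solid torus with a trivial arc, in which they are longitudes missing a shadow. In particular, $A$ does not contain two disjoint singular solid tori.
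\end{lemma}

\begin{proof}
(i) The other curve is essential, since otherwise the first one would bound a c-disc. Here $F'$ is an unpunctured disc, and $a$ joins the two curves of $\partial F$. If they are non-separating and not parallel, then $\partial F'$ is peripheral, against parity. If exactly one is separating, then $\partial F'$ is parallel to the other one, which is therefore $m_A$; so both curves lie in $\D_A$, a contradiction. Hence the curves cobound an unpunctured annulus $U$.

If $a\subset U$, then $F$ is parallel to $U$. Otherwise $a$ lies in the twice punctured annulus $P-U$, and $F'$ cuts off a ball containing $\kappa$. The region cut off by $F$ over $P-U$ is this ball with a $1$-handle attached. So it is a solid torus with a trivial arc, in which the curves of $\partial F$ are longitudes missing a shadow. Its complement $V$ is a solid torus, around which $\partial F$ winds as many times as around $A$. This number is not zero, because the curves differ from $m_A$. If it is one, then $F$ is parallel to $U$.

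(ii) The annulus $F$ is incompressible in the handlebody $A-N(\kappa)$, so the region bounded by $F\cup U$ is a solid torus. The core of $U$ is homotopic to a meridian of $\kappa$, so it is not a proper power. Hence it is a longitude of this solid torus.

(iii) Suppose that the core of $U$ is null-homotopic in $A$. Attaching a $2$-handle along $U$ gives a manifold with fundamental group $\Z$ which contains a punctured lens space with non-trivial finite group. This is impossible. So the proof of (i) applies, and it describes $A-V$. A second singular solid torus inside $A-V$ would have a longitude of $A-V$ as the core of its base, which is absurd.
\end{proof}

A region between $F$ and a subsurface $S\subset P$ is {\it simple} if it is a product $S\times I$ meeting $K$ in vertical arcs, possibly with $U\times I$ replaced by a singular solid torus, for one annulus $U\subset S$. This notion is symmetric in $F$ and $S$.

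\begin{lemma}\label{pants}
Suppose that $\partial F$ consists of essential curves not in $\D_A$.

(a) If $F$ is a once punctured annulus bounded by two non-parallel non-separating curves, it cuts off a simple region over one of the two components of $P-\partial F$.

(b) If $F$ is an unpunctured pair of pants bounded by a separating curve $\delta$ and two non-separating curves, it cuts off a simple region over the pair of pants of $P$ with the same boundary.

(c) If $F$ is a twice punctured disc bounded by a separating curve $\delta$, it cuts off either a product over $\Delta$, or the region $N(P_0\cup D)$ for a cut disc $D$. In both cases the region over $\Delta$ is a trivial tangle.

(d) If $F$ is an unpunctured holed torus bounded by a separating curve $\delta$, it cuts off either a simple region over $P_0$, or the region $N(\Delta\cup\kappa)$.
\end{lemma}

\begin{proof}
(a) If $a$ joins the two curves, then $F'$ is a c-disc with peripheral boundary, and the region is a product. Otherwise each of $S'$ and $F'$ consists of an annulus and a once punctured disc. The disc of $F'$ cannot have boundary parallel to a curve of $\partial F$. So it is parallel to the disc of $S'$, and Lemma \ref{annuli}(i) applies to the annulus.

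(b) If $a$ lies in $\Delta$, or in the annulus between the two non-separating curves, then $F'$ contains an annulus joining a curve of $\partial F$ to an inessential curve. This contradicts Lemma \ref{annuli}(i). So $S$ is the pair of pants, and $S'$ and $F'$ consist of one or two annuli. The annuli of $F'$ are disjoint, separate $A$, and each has parallel boundary curves. Hence they have the same boundaries as the annuli of $S'$. By Lemma \ref{annuli} they are boundary parallel or singular, and at most one is singular.

(c) Here $F'$ consists of two once punctured discs. If $a\subset\Delta$ they are boundary parallel, and we get a product. If $a\subset P_0$ they are parallel cut discs, and we get $N(P_0\cup D)$. The complement of this region is $A$ cut along $D$.

(d) Here $F'$ is an annulus. If $a\subset P_0$, its boundary curves are non-separating and parallel. They differ from $m_A$, because they miss $\delta$. By Lemma \ref{annuli}(i) or (ii), the region is simple. If $a\subset\Delta$, then $F'$ is a tube around $\kappa$, and we get $N(\Delta\cup\kappa)$.
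\end{proof}

The exceptional regions of (c) and (d) are the same object seen from its two faces. It is a thickened holed torus with a $2$-handle whose cocore lies in $K$, or equivalently a thickened twice punctured disc with a tube around an arc of $K$. We call it a {\it handle region}.

\section{Comparison of two decompositions}

In this section we prove that flips and exchanges relate any two splitting tori of a non-elementary knot. We say that $Q$ is {\it admissible for $P$} if the two tori are transverse, $P\cap Q$ misses $K$, and:
\begin{itemize}
\item some isotopy class of essential curves of $P$ occurs an odd number of times in $P\cap Q$;
\item no curve of $P\cap Q$ belongs to $\D_A\cup\D_B$.
\end{itemize}
We say that $P$ is of {\it Montesinos type} if a cut curve of $A$ meets a cut curve of $B$ exactly once. This forces $M=\S^3$.

\begin{proposition}\label{sweep}
If $P$ is neither elementary nor of Montesinos type, then $Q$ can be isotoped to be admissible for $P$.
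\end{proposition}

\begin{proof}
Let $f,g:M\to[0,1]$ be sweep-outs whose levels $P_s$ and $Q_t$, for $0<s,t<1$, are isotopic to $P$ and $Q$. Each extreme level is a spine, consisting of a core and an arc joining it to $K$. We take the four spines disjoint, with $f$ and $g$ finite-to-one on the spines of each other.

Consider the functions $h_s=g|_{P_s}$. The passage of a level curve through a puncture has the same effect as a band sum with a small peripheral circle. So we count the punctures as saddles, adding these circles to the levels. By general position \cite{RS,KS}, for all but finitely many $s$ in a given compact subinterval of $(0,1)$, the function $h_s$ is Morse with distinct critical values on $h_s^{-1}(0,1)$. At an exceptional $s$ it has one birth--death point or two critical points on one level.

Call a saddle {\it essential} if no boundary curve of its pair of pants neighbourhood is null. For $t$ near $0$ the set $\{h_s\le t\}$ lies in disjoint small c-discs, and similarly near $1$. Since $\chi(P-K)=-2$, a non-exceptional $h_s$ has exactly two essential saddles.

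For a regular value $t$, let $n(s,t)$ be the number of essential saddles below $t$. It can be read from the level itself. Erase the inessential level curves, absorbing the c-discs they bound; then $-n$ is the Euler characteristic of the punctured pieces lying below $t$. So $n$ is defined for exceptional $s$ too, and is locally constant. If $n=1$, an annulus joining the two essential pairs of pants contains an odd number of level curves parallel to its core, and these are all the level curves of that class. Thus the first condition of admissibility holds.

Suppose that the proposition fails. Then every level with $n=1$ contains a curve of $\D_A$ or of $\D_B$. The level curves of one function are disjoint, so by Lemma \ref{elem} only one of the two sets occurs for each $s$.

For $s$ near $0$ the set is $\D_A$. Indeed, by compactness every curve of $P_s\cap Q_t$ then bounds a small c-disc of $Q_t$ inside $f^{-1}[0,\frac12]$. Lemma \ref{discs}(ii) applies to an innermost essential curve, and the resulting c-disc cannot lie in the product $f^{-1}[s,\frac12]$. In the same way, for $s$ near $1$ the set is $\D_B$.

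Hence the set changes at an exceptional value $s_0$, and $h_{s_0}$ has no regular level with $n=1$. So one of its levels contains two saddles, both essential for nearby $s$. Let $R$ be the sublevel set just below them, and let $b_1,b_2$ be the two bands. On the two sides of $s_0$, the levels with $n=1$ are $\partial(R\cup b_1)$ and $\partial(R\cup b_2)$. These systems can be drawn with four intersection points, and they contain curves $c\in\D_A$ and $c'\in\D_B$.

Since $c$ and $c'$ cannot be made disjoint, the two saddles lie on one component of the critical level. Its neighbourhood $N$ contains $c$ and $c'$, has Euler characteristic $-2$, and has no null boundary curve. So $P-N$ consists of two once punctured discs and at most one non-separating annulus.

If the annulus is present, $N$ is a four-holed sphere. The curves $c,c'$ are not both non-separating in $P$, since $p\ne0$. If both are separating, they meet in four points, so they surround shadows with disjoint interiors. If just one is separating, it surrounds a shadow, which the other curve meets an odd number of times, and hence once. In both cases $P$ is elementary.

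If the annulus is absent, one boundary curve of $N$ lies below the saddles and one above. The two bands are then attached to a disc and make it a holed torus. So $c$ and $c'$ meet exactly once. If $c=m_A$, an arc joining the punctures in $P-(c\cup c')$ shows that (R) holds, and similarly if $c'=m_B$. Otherwise $P$ is of Montesinos type. Every case is a contradiction.
\end{proof}

\begin{proposition}\label{reduce}
If $K$ is not elementary and $Q$ is admissible for $P$, then $P$ and $Q$ are related by isotopies, flips and exchanges.
\end{proposition}

\begin{proof}
We use induction on the number of curves of $P\cap Q$, allowing the two tori to exchange roles. We call {\it pieces} the components of $Q-P$.

Suppose that a piece is parallel to a c-disc or an unpunctured annulus of $P$. Push the region of parallelism across $P$. This creates no curves. For homological reasons it removes an even number of essential curves, all from one class, so admissibility is preserved. We may therefore assume that there is no such piece. It follows that every curve of $P\cap Q$ is essential in $Q$, since an innermost inessential one would give such a piece. By Lemma \ref{annuli}(i), each class of parallel curves in $Q$ consists either of curves inessential in $P$, or of essential curves parallel in $P$.

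\medskip\noindent{\it Step 1: every curve is essential in $P$.}
Otherwise there are two classes in $Q$. One class $\mathcal C$ consists of curves inessential in $P$. The other consists of an odd number of curves parallel in $P$, which must be separating in $P$. An annulus between two of these would be boundary parallel, so there is only one, say $\delta$.

The pieces $F_A\subset A$ and $F_B\subset B$ adjacent to $\delta$ become pairs of pants when their punctures are removed. Capping their other boundary curves with c-discs of $P$ gives discs bounded by $\delta$. Each of these has two punctures, since $\delta\notin\D_A\cup\D_B$. By parity, all curves of $\mathcal C$ are peripheral in $P$.

By Lemma \ref{annuli}(ii), an annular piece bounded by curves of $\mathcal C$ has its ends around different punctures. If it lies in $A$, it separates $\kappa$ from $\delta$, and so $F_A$ is unpunctured. The same holds for $B$. If $\delta$ were separating in $Q$, one of the two pieces, say $F_A$, would be a twice punctured disc, and the annular pieces adjacent to $F_B$ would lie in $A$. This is a contradiction. So $\delta$ is non-separating in $Q$, and each of $F_A,F_B$ has one puncture. Hence there are no annular pieces, and $\mathcal C$ is a single curve $\varepsilon$.

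Say that the c-disc $D\subset P$ bounded by $\varepsilon$ lies in $Y$. Then $\varepsilon\in\D_Y$, so $\delta,\varepsilon\notin\D_X$ by Lemma \ref{elem}. Apply Lemma \ref{pants}(a) in $X$ to the once punctured annulus of $P$ between $\delta$ and $\varepsilon$. One of $A\cap X$ and $B\cap X$ is simple, say the first. It is a product by Lemma \ref{annuli}(iii), since $\delta$ and $\varepsilon$ are null-homotopic in $A$. So $X$ is isotopic to $B\cap X$.

By Lemma \ref{pants}(c), the disc $F_B\cup D$, pushed into $B$, cuts off a trivial tangle over $\Delta$. The region $B\cap X$ is obtained from this tangle by drilling out one string, with meridian $\varepsilon$. A disc separating the strings gives a curve of $\D_X$ missing $\varepsilon$, contrary to Lemma \ref{elem}.

\medskip\noindent{\it Step 2: the situation is symmetric.}
Every annular piece is now singular, so its boundary is non-separating in $P$. If two classes of $Q$ were parallel in $P$, all curves would be parallel in $P$ and odd in number, hence separating in $P$. There would be no annular piece, and so exactly two curves, which is absurd. Thus the classes in $P$ and in $Q$ correspond bijectively. In each torus the number of non-separating curves is even. So one of the following describes $P\cap Q$ in both tori:
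\begin{itemize}
\item[(I)] one separating curve $\delta$;
\item[(II)] one separating curve $\delta$, and $2j\ge2$ parallel non-separating curves;
\item[(III)] two classes of non-separating curves, each of odd size.
\end{itemize}

Suppose that a curve of $P\cap Q$ bounds a c-disc in $X$ or $Y$. By Lemma \ref{discs}(ii), applied to an innermost essential curve on this disc, some curve $c\in\D_A\cup\D_B$ can be isotoped off $P\cap Q$ in $P$. In cases (II) and (III), $c$ is parallel to a curve of $P\cap Q$. In case (I) the disc is unpunctured, so $c$ is $\delta$, $m_A$ or $m_B$, and then $\delta\in\D_A\cup\D_B$. Both conclusions contradict admissibility. Hence $P$ is admissible for $Q$.

\medskip\noindent{\it Step 3: annular pieces on both sides.}
Suppose that both $A$ and $B$ contain annular pieces. By Lemma \ref{annuli}(iii), those in $A$ are nested. The outermost singular solid torus contains only annular pieces, since any other piece meets $K$ or has $\delta$ in its boundary. So their boundaries form a block of consecutive curves of one class, paired symmetrically about its centre. The same holds in $B$.

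In case (II) the two blocks have $2j$ and $2j-2$ curves. In case (III), a class with $k\ge3$ curves needs annuli on both sides. So there is only one such class, and both blocks have $k-1$ curves. The innermost annuli $G_A\subset A$ and $G_B\subset B$ have different boundaries, because $Q$ is connected. In both cases it follows that their bases $U_A,U_B$ are adjacent.

By Lemma \ref{annuli}(iii), the core of $U_A$ is a satellite curve, and
$$P'=(P-U_A-U_B)\cup G_A\cup G_B$$
is a flip of $P$. After a small isotopy, $P'$ meets $Q$ in one curve in place of the three curves of $\partial U_A\cup\partial U_B$. So $P'$ is admissible for $Q$, and induction applies.

\medskip\noindent{\it Step 4: the remaining positions.}
We use the following remark.

\smallskip\noindent
$(\dagger)$ {\it Suppose that $Q$ is obtained from $P$, up to isotopy, by replacing one annulus by a singular annulus, or two adjacent annuli by singular annuli on opposite sides. Then $Q$ is a flip of $P$.}

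\smallskip\noindent
For two annuli this is Lemma \ref{annuli}(iii). For one annulus $U$, with singular solid torus $V\subset A$, apply that lemma both in $A$ and in the side $B\cup V$ of $Q$. It shows that the core of $U$ misses a shadow of $A$, and is a longitude of $B$ missing a shadow of $B$. This proves $(\dagger)$.

{\it Case (II).} Say that the twice punctured disc of $Q$ lies in $A$. By Step 3 we may assume $j=1$. So $A$ contains one singular annulus, and $B$ contains only a pair of pants. The disc cannot cut off a handle region: the exterior of $K$ in that region is $P_0\times I$, which contains no singular solid torus based in $P_0$. So the disc is parallel to $\Delta$. By Lemma \ref{pants}(b), the pair of pants cuts off a simple region. Now $(\dagger)$ applies.

{\it Case (III).} By Step 3 we may assume that there are two curves. Arrange the regions $A\cap X$, $A\cap Y$, $B\cap X$, $B\cap Y$ in a $2\times2$ array. By Lemma \ref{pants}(a), applied in $A,B,X,Y$, each row and each column contains a simple region. So the two regions on some diagonal are simple, say $A\cap X$ and $B\cap Y$. Then $Q$ is isotopic to $P$, or $(\dagger)$ applies, unless both regions are singular, along different curves $c_1$ and $c_2$.

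In that case apply Lemma \ref{annuli}(iii) in $A$ and in $Y$. It shows that $A\cap Y$ is a solid torus with a trivial arc, in which each $c_i$ is a longitude missing a shadow. So the meridian disc missing $K$ meets each $c_i$ once. Cutting along it shows that $A\cap Y$ is a product. The same holds for $B\cap X$, and so $Q$ is isotopic to $P$.

{\it Case (I).} Name the sides so that the twice punctured discs of $Q$ and $P$ lie in $A$ and $X$. By Lemma \ref{pants}(c) and (d), each row and each column of the array contains a region with the following property: $A\cap X$ is a product, $B\cap Y$ is simple, or $A\cap Y$ or $B\cap X$ is a handle region. So both regions on some diagonal have their property.

If $A\cap X$ is a product and $B\cap Y$ is simple, then $Q$ is isotopic to $P$ or $(\dagger)$ applies. Otherwise $A\cap Y=N(P_0\cup D)$ for a cut disc $D$ of $A$, and $B\cap X=N(\Delta\cup(K\cap B))$. Then $Y$ is isotopic to $(B-N(K))\cup N(D)$. The cocore of $N(D)$ is the trivial arc $K\cap Y$, so $\partial D$ is primitive in $B-N(K)$. Thus $Q$ is obtained from $P$ by an exchange.
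\end{proof}

It remains to deal with the tori excluded from Proposition \ref{sweep}.

\begin{lemma}\label{mont}
Any two splitting tori of Montesinos type of a non-elementary knot are equivalent.
\end{lemma}

\begin{proof}
Let $c$ and $c'$ be cut curves of $A$ and $B$ meeting once, with cut discs $D$ and $D'$, and let $\delta=\partial N(c\cup c')$. The pair $(c,c')$ is unique up to orientation-preserving homeomorphisms of $P$, so we fix it once and for all. Then $m_A$ and $m_B$ are determined by slopes $r_A$ and $r_B$ in the four-holed spheres $P-c$ and $P-c'$, where $\delta$ has slope $\infty$. Their denominators $n_A,n_B$ are odd.

The ball $N(P_0\cup D\cup D')$ is a rational tangle of denominator $2$. Its complement is divided by $\Delta$ into the rational tangles $A-N(P_0\cup D)$ and $B-N(P_0\cup D')$. So, with a fixed choice of coordinates, $K$ is the Montesinos knot with tangles $\frac12,r_A,r_B$. If $n_A=1$, the arc in $\Delta$ joining the punctures meets $m_A$ once. This arc is a shadow for a meridian parallel to $c'$, and $K$ is then a sum of two rational tangles, hence trivial or two-bridge. Such knots are elementary, as one sees by tubing a bridge sphere along a bridge. Thus $n_A\geq3$, and likewise $n_B\ge3$.

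The double branched cover of $K$ is the Seifert manifold over $\S^2(2,n_A,n_B)$ with invariants $\frac12,r_A,r_B$ \cite[Ch.~12]{BZ}. Since $n_A,n_B\ge3$, its Seifert fibration is unique up to isomorphism \cite{O}. So $K$ determines $r_A+r_B$ and the unordered pair $\{r_A,r_B\}$ modulo $1$. After renaming the sides if necessary, the slopes of two such tori differ by $(k,-k)$ for some $k\in\Z$. This change is realized by a power of the half twist along $\delta$, which preserves $c$ and $c'$.
\end{proof}

\begin{theorem}\label{moves}
Let $K$ be a non-elementary $(1,1)$-knot in $L(p,q)$, with $p\ge1$. Up to equivalence, any two splitting tori of $K$ are related by a finite sequence of flips and exchanges. If $p>1$, this holds up to isotopy.
\end{theorem}

\begin{proof}
If both tori are of Montesinos type, then $p=1$ and Lemma \ref{mont} applies. Otherwise apply Propositions \ref{sweep} and \ref{reduce}.
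\end{proof}

\section{Classification in the $3$-sphere}

In this section $M=\S^3$. First we show that exchanges are not needed.

\begin{lemma}\label{noexch}
A splitting torus in $\S^3$ which admits an exchange is elementary.
\end{lemma}

\begin{proof}
We use the following theorem of Gordon \cite{Go}. Given disjoint curves on the boundary of a handlebody, suppose that attaching $2$-handles along any subset of them gives a handlebody. Then each curve is met once by a properly embedded disc missing the others.

Consider, on the boundary of $B-N(K)$, the cut curve $c$ of the exchange and a meridian of $K$. Attaching a $2$-handle along either curve gives a solid torus. Attaching both gives a ball, since $c$ is a longitude of $B$. So $c$ meets $m_B$ once. An arc joining the punctures in $P-(c\cup m_B)$ is a shadow of $B$ missing $c$, and (R) holds.
\end{proof}

Let $P$ be non-elementary, and let $\ell$ be a satellite curve, corresponding to $\xi w\xi'$. Its slope differs from those of $m_A$ and $m_B$; otherwise it would equal one of them, and (R) would hold. We will see below that $\ell$ misses only one shadow of each side, so it determines $CwC$. We call $\ell$ {\it effective} if it is not a longitude of both $A$ and $B$, and $w^*\notin CwC$.

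The flip along a non-effective curve is equivalent to $P$. For a longitude of both sides this was noted in Section 2. If $w^*=t_\beta^i\sigma^jw\sigma^kt_\beta^l$, then $\Omega(w^*)=\Omega(w)$ gives $i+l=0$. Since $t_\beta$ is central in $E$ and $\sigma$ is central in $\T$, we get $\xi w^*\xi'\in E\xi w\xi'E$.

The next proof uses shortest paths in the punctured plane, as in \cite{F}, and the trees associated with curves in \cite{KLS}.

\begin{proposition}\label{one}
A non-elementary splitting torus in $\S^3$ has at most one effective satellite curve.
\end{proposition}

\begin{proof}
Identify $P$ with $\mathbb{R}^2/\Z^2$ so that one puncture $O$ is the origin and the slopes of $m_A$ and $m_B$ are horizontal and vertical. Let $\widetilde P$ be the metric completion of the universal cover of $P-O$. The added points are called {\it vertices}. They have infinite cone angle, and $\widetilde P$ is a CAT(0) space. The preimage of the closed geodesic through $O$ of a given slope is a disjoint union of convex trees. Two trees of different slopes meet in at most one point.

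Fix a lift of the second puncture. An arc $e$ joining the punctures lifts to a path from this point to a vertex $v(e)$. A non-separating curve $c$ determines a tree $\Gamma(c)$ of the same slope, whose vertices are those that can be reached from this point without crossing a lift of $c$.

These constructions are equivariant under the point-pushing group $\ker\Omega\cong\pi_1(P-O)$. This group is transitive on arcs and on vertices, and the stabilizer of both $e$ and $v(e)$ is generated by the twist around $e$. So $v$ is a bijection. The loops missing $c$ act transitively on the vertices of $\Gamma(c)$. Hence $e$ can be isotoped off $c$ if and only if $v(e)\in\Gamma(c)$.

In particular a satellite curve $\ell$ misses exactly one shadow of each side, given by the vertices
$$u=\Gamma(\ell)\cap\Gamma(m_A),\qquad v=\Gamma(\ell)\cap\Gamma(m_B).$$
Moreover $\Gamma(m_A)\cap\Gamma(m_B)=\emptyset$, since a common point would be a vertex and would give a common shadow.

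Call $\ell$ {\it straight} if the geodesic $[u,v]\subset\Gamma(\ell)$ makes the angle $\pi$ at all its interior vertices, always on the same side. Then the shadow of $B$ is obtained from that of $A$ by repeatedly pushing the second puncture along a simple loop parallel to $\ell$. This means that $w\in Ct_\gamma^nC$ for some $n$. So a straight curve is not effective.

Suppose that $\ell$ and $\ell'$ are distinct effective curves, and let $u',v'$ be the vertices associated with $\ell'$. An embedded geodesic polygon in $\widetilde P$ bounds a flat disc with no vertex in its interior. If its sides lie in our trees, then its angles, except at the corners, are positive multiples of $\pi$. By the Gauss--Bonnet formula, all these angles equal $\pi$ in a triangle, and all but at most one do so in a quadrilateral.

If $[u,v]$ and $[u',v']$ are disjoint, then $uvv'u'$ is such a quadrilateral, and one of $\ell,\ell'$ is straight. So they meet at a point $z$. The slopes $(a,b)$ of $\ell$ and $(a',b')$ of $\ell'$ are different; otherwise the trees coincide, $u=u'$, and $\ell=\ell'$. If $u=u'$ or $v=v'$, then $[u,v]$ is a side of a triangle, and $\ell$ is straight. Therefore $uu'z$ and $vv'z$ are non-degenerate Euclidean triangles without interior lattice points. The first has a horizontal base and the second a vertical base.

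If the open segment $(u,z)$ contains a vertex, apply Pick's formula to the triangle formed by $u$, $u'$ and the first such vertex. It gives $|b|=1$. Likewise, $|b'|=1$ if $(u',z)$ contains a vertex. If neither segment does and $z$ is a vertex, Pick's formula for $uu'z$ gives $|b|=|b'|=1$. The same statements hold for $a$ and $a'$ in the second triangle.

If $z$ is not a vertex, then both $(u,z)$ and $(z,v)$ contain vertices, since $\ell$ is not straight. So $|a|=|b|=1$, and $\ell$ is not effective.

If $z$ is a vertex, then $\min(|b|,|b'|)=\min(|a|,|a'|)=1$. Neither slope is $(\pm1,\pm1)$, so we may assume $|b|=|a'|=1$ and $|a|,|b'|\ge2$. Then $[u',z]$ is a single edge. Together with the last edge of $[u,z]$, it spans a triangle containing no lattice points except its corners. Hence $|ab'-a'b|=1$. But $|ab'-a'b|\ge3$, a contradiction.
\end{proof}

We can now state the classification. Here two-bridge knots are understood to be non-trivial.

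\begin{theorem}\label{main}
Let $K=K_\psi$ be a $(1,1)$-knot in $\S^3$.

(i) Up to equivalence, $K$ has at most two $(1,1)$-decompositions.

(ii) If $K$ is not a two-bridge knot, then $K_{\psi'}$ is equivalent to $K$ if and only if
$$\psi'\in E\chi E\,\cup\,E\chi^*E,$$
where either $\chi=\psi$, or $\chi=\xi w^*\xi'$ for an expression $\psi\in E\,\xi w\xi'E$ with $\xi,\xi'\in\T$ and $w\in E$. If $K$ is a two-bridge knot, its decompositions are obtained by tubing the bridge sphere along an upper or a lower bridge.

(iii) If $K$ is not trivial, a torus knot or a two-bridge knot, then it has exactly two decompositions if and only if the one given by $\psi$ has an effective satellite curve.
\end{theorem}

\begin{proof}
The condition in (ii) is sufficient by Proposition \ref{words}.

The trivial knot \cite{H1} and each non-trivial torus knot \cite[Theorem 3]{Mo} have a single splitting torus up to isotopy (see also the introduction of \cite{GH}). By \cite{KS}, every splitting torus of a two-bridge knot is isotopic to the bridge sphere tubed along one of the four bridges. The standard symmetries of a two-bridge knot exchange the two upper bridges, and also the two lower ones. This proves (i) and (ii) for these knots.

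Any other $K$ is non-elementary, by Lemma \ref{elem}. By Theorem \ref{moves} and Lemma \ref{noexch}, its decompositions are related by flips, up to equivalence. Only the flip along an effective curve can change the equivalence class, and by Proposition \ref{one} each decomposition has at most one such curve. This curve is still effective after the flip, and flipping again restores $\xi w\xi'$. So there are at most two classes, those of $\psi$ and of its effective flip. Together with Proposition \ref{words}, this proves (i), (ii) and the necessity in (iii).

Finally, suppose that $\xi w\xi'$ corresponds to an effective curve and is equivalent to $\xi w^*\xi'$. The equivalence matches the two effective curves, by their uniqueness. The numbers $|a|,|b|$ of times that these curves wind around the two solid tori are coprime and not both $1$. Hence they are distinct, and the equivalence preserves the sides. In the coordinates of Proposition \ref{words}, it restricts to an orientation-preserving homeomorphism of $T$ which fixes $\beta$ and $e_0$ and takes $we_0$ to $w^*e_0$. So $w^*\in CwC$, a contradiction.
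\end{proof}

In particular, the theorem says exactly when two of the standard representations of \cite[Theorem 4]{CM} give the same knot in $\S^3$.

For example, take $w=t_\gamma\sigma^2t_\gamma^2$. On the slopes of the four-holed sphere $T-\beta$, the elements $t_\gamma$ and $\sigma$ act as $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$, and $t_\beta$ acts trivially. The two diagonal entries of the matrix of $w$ are exchanged by reversal, and they are not congruent modulo the lower left entry. So $w^*\notin CwC$. Choose $\xi,\xi'$ so that the satellite curve is a trefoil in $\S^3$. The knot is then a satellite of the trefoil, and by (iii) it has exactly two decompositions. Thus the bound in (i) is sharp.

Lastly, recall that the Hempel distance of $P$ is the distance, in the curve graph of $P-K$, between the curves bounding unpunctured discs in $A$ and those bounding unpunctured discs in $B$. It is at most two if $P$ has a satellite curve or is a tubed two-bridge sphere. So a splitting torus in $\S^3$ of Hempel distance at least three is the only splitting torus of its knot, up to equivalence.

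\end{document}
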